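\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inter}{int}
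\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Wall-crossing for Newton-Okounkov bodies in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each maximal-dimensional prime cone in the tropicalization of a projective variety determines a Newton-Okounkov polytope. Escobar and Harada related the polytopes of two such cones by piecewise-linear maps when the cones share a facet. We remove this adjacency hypothesis. If the cones share a face of any codimension, their polytopes are identified by a piecewise-linear homeomorphism which commutes with the projection to the polytope of that face and preserves normalized volume on every fiber. After one coordinate is rescaled, this map is a finite composition of shift maps. If no projection has to be respected, the shifts can be chosen so that all the intermediate bodies are convex polytopes. An example shows that lattice points cannot be preserved in general, even for normal toric degenerations.
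\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=\mathrm{Proj}(A)$ be an irreducible complex projective variety of dimension $d$, and let $\mathcal T(I)$ be the tropicalization of an ideal presenting $A$. By a theorem of Kaveh and Manon \cite{KM}, a maximal-dimensional cone of $\mathcal T(I)$ with prime initial ideal gives a valuation on $A$. Its Newton-Okounkov body is the polytope of a toric degeneration of $X$. One variety usually has many such polytopes, and we would like to compare them.

Escobar and Harada \cite[Theorem 2.7]{EH} did this for two prime cones $C_1,C_2$ with a common facet $C$. The two polytopes then project to a polytope attached to $C$, and the fibers are segments of proportional lengths. Matching these segments gives two piecewise-linear wall-crossing maps, the shift and the flip. In an appendix to \cite{EH}, Ilten interprets the construction as a non-integral version of the combinatorial mutations of \cite{ACGK}. However, two prime cones need not be joined by any chain of adjacent prime cones (Example~\ref{ex:disconnected}). Piecewise-linear comparisons are known in the presence of extra structure, such as a cluster structure \cite{RW,FO,FH} or a polyptych lattice \cite{EHM}.

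Our first result, Theorem~\ref{thm:main}, extends the theorem of Escobar and Harada to a common face $C$ of any codimension $m$. It applies to every pair of maximal-dimensional prime cones, and more generally to full-rank valuations whose bodies are rational polytopes. The general fibers are now $m$-dimensional, and a standard counting argument shows that their volumes are proportional. The substance of the theorem is the existence of the maps. There is no evident way to match two polytopes of equal volume, and the matching must vary piecewise-linearly over the base, including where the fibers drop in dimension. We construct such a matching as a finite composition of shifts along the fibers.

The bodies that occur between these shifts need not be convex. Our second result, Theorem~\ref{thm:main2}, says that convexity can be retained if shifts in all directions are allowed. After rescaling, the polytopes of any two maximal-dimensional prime cones are joined by a finite chain of convex polytopes, in which consecutive members are related exactly as in \cite{EH}. In fact we prove this for any two rational polytopes of equal volume.

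The closest earlier results in convex geometry are the piecewise-linear versions of Moser's theorem \cite{Mos} due to Kuperberg \cite[Theorem 3]{Kup} and to Henriques and Pak \cite{HP}. They give a volume-preserving piecewise-linear homeomorphism between two polytopes of equal volume. They involve neither a projection nor a factorization into shifts, and we do not use them. For lattice polytopes with the same Ehrhart polynomial, Liu, Tang and Tao \cite{LTT} obtain piecewise unimodular bijections, which need not be continuous.

We leave open whether our two results hold simultaneously, that is, whether a convex chain can use only shifts along the fibers. The answer is yes for $m=1$ by \cite{EH} and for $m=d$ by Theorem~\ref{thm:main2}. We give no bound on the number of shifts, and we do not claim that the intermediate polytopes are Newton-Okounkov bodies of $X$.

Section~\ref{sec:background} fixes notation and states the theorems, and Section~\ref{sec:fibers} compares the fiber volumes. Section~\ref{sec:linear} solves two linear problems, which we use in Section~\ref{sec:wall} to construct the wall-crossing maps. Section~\ref{sec:convex} treats convex chains. Section~\ref{sec:example} shows that a wall-crossing map cannot be required to preserve lattice points.

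\section{Background: Newton-Okounkov bodies, prime cones and shifts}\label{sec:background}

Let $A=\C[x_1,\dots,x_N]/I$ be a standard graded domain of Krull dimension $d+1$. As in \cite{EH}, we order $\Z^{d+1}$ lexicographically, with the order on the first coordinate reversed. A valuation $\nu:A\setminus\{0\}\to\Z^{d+1}$ is \textbf{homogeneous} if its first component is the degree. It has \textbf{full rank} if its value semigroup $S(A,\nu)$ generates a subgroup of finite index $\iota(\nu)$. In this case it has one-dimensional leaves \cite[Theorem 2.3]{KM}. Its \textbf{Newton-Okounkov body} $\Delta(A,\nu)\subset\R^d$ is the closed convex hull of the points $a/j$ with $(j,a)\in S(A,\nu)$ and $j>0$. We use the equidistribution theorem (\cite{Oko}, \cite[\S1]{KK}, \cite[\S1]{Bou}): if this body is bounded, then
\begin{equation}\label{eq:equi}
j^{-d}\sum_{(j,a)\in S(A,\nu)}\delta_{a/j}\ \longrightarrow\ \iota(\nu)^{-1}\,\mathrm{Leb}|_{\Delta(A,\nu)}\qquad\text{weakly as }j\to\infty .
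\end{equation}

We say that two homogeneous valuations \textbf{agree to level $k$} if their first $k+1$ components coincide. Any two agree to level $0$.

Prime cones provide the main examples. Let $C_1,C_2$ be distinct $(d+1)$-dimensional cones of $\mathcal T(I)$ with prime initial ideals, and let $C$ be a common face, of dimension $k+1$. Choose an integer matrix $M_i$ whose $d+1$ rows are linearly independent vectors of $C_i$. We require that the first $k+1$ rows lie in $C$ and are the same for $i=1,2$, and that the first row is $(1,\dots,1)$. For $f\in A\setminus\{0\}$ put
\[
\nu_{M_i}(f)=\max_{\tilde f}\ \min\{M_i\alpha : x^\alpha\text{ occurs in }\tilde f\},
\]
where $\tilde f$ runs over the polynomials representing $f$. This is a valuation, and its value semigroup is generated by the columns of $M_i$ (\cite[Propositions 4.2 and 4.8]{KM}; see \cite[\S2]{EH}). Its body is therefore a rational polytope. Deleting final coordinates is order-preserving, so it commutes with the maximum and the minimum, as in \cite[Lemma 3.3]{EH}. Hence $\nu_{M_1}$ and $\nu_{M_2}$ agree to level $k$.

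From now on, the polyhedra, triangulations, affine maps and constants that we choose are rational, and polytopes are convex. A \textbf{PL function} is a continuous function with finitely many rational affine pieces. We write $t_+=\max(t,0)$, and $\lambda_i$ denotes the barycentric coordinate of a vertex $i$ of a triangulation. A compact polyhedron can be triangulated so that given PL functions are linear on simplices, given subpolyhedra are subcomplexes, and a given projection is simplicial \cite[Chapter 2]{RS}. We will use two consequences without comment. A PL function on a compact polyhedron extends to the ambient space. If $g$ and $w\ge0$ are PL on a compact polyhedron and $g$ vanishes wherever $w$ does, then $|g|\le Lw$ for some constant $L$.

\begin{definition}
A \textbf{slide} in the direction $v$ is a map $x\mapsto x+g(x)v$, with $g$ PL, which is strictly increasing on each line parallel to $v$. It is a \textbf{shift} if $g$ is constant on each such line. Given the projection $\pr:\R^k\times\R^m\to\R^k$, a slide is \textbf{vertical} if $\pr(v)=0$.
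\end{definition}

Slides are PL homeomorphisms, and shifts also preserve volume. Both classes are closed under inversion. We can now state our results.

\begin{theorem}\label{thm:main}
Let $\nu_1,\nu_2$ be full-rank homogeneous valuations on $A$ which agree to level $k<d$, and suppose that their Newton-Okounkov bodies $\Delta_1,\Delta_2$ are rational polytopes. For instance, they may come from any two maximal-dimensional prime cones with a common face of dimension $k+1$. Put $m=d-k$ and $\kappa=\iota(\nu_2)/\iota(\nu_1)$. Let $\pr:\R^d\to\R^k$ delete the last $m$ coordinates, and let $\mathsf D_\pm$ multiply the last coordinate by $\pm\kappa$.
\begin{enumerate}
\item The polytopes $\Delta_1$ and $\Delta_2$ have the same image $Q$ under $\pr$. Their fibers over each $q\in Q$ have the same dimension, and $\vol_m(\Delta_{2,q})=\kappa\vol_m(\Delta_{1,q})$.
\item For each sign there are vertical shifts $\mathsf S_1,\dots,\mathsf S_r$ such that the PL homeomorphism
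\[
\Phi_\pm=\mathsf S_r\circ\dots\circ\mathsf S_1\circ\mathsf D_\pm:\R^d\to\R^d
\]
maps $\Delta_1$ onto $\Delta_2$. It satisfies $\pr\circ\Phi_\pm=\pr$, and it carries the uniform probability measure on $\Delta_{1,q}$ to that on $\Delta_{2,q}$ for every $q\in Q$, whatever the dimension of these fibers.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
For any $\nu_1,\nu_2$ as above there is a sequence of rational convex polytopes
\[
\mathsf D_+(\Delta_1)=P_0,\ P_1,\ \dots,\ P_r=\Delta_2
\]
in which each $P_j$ is the image of $P_{j-1}$ under a shift, not necessarily vertical. In particular $P_{j-1}$ and $P_j$ have the same projection along some line, with fibers of equal lengths.
\end{theorem}

\begin{remark}
For $m=1$, the maps $\Phi_+$ and $\Phi_-$ restrict on $\Delta_1$ to the shift and flip maps of \cite{EH}, and $\kappa$ is the global constant of \cite[Theorem 2.7]{EH}.
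\end{remark}

\begin{example}\label{ex:disconnected}
The Newton polytope of the cubic $x_1^2x_2+x_3^2x_4+x_1^2x_3+x_2x_4^2$ is a tetrahedron, so its tropicalization has six maximal cones. Two opposite edges give the irreducible initial forms $x_1^2x_2+x_3^2x_4$ and $x_1^2x_3+x_2x_4^2$. The other four initial forms are divisible by a variable. Thus there are exactly two maximal-dimensional prime cones, and they meet in codimension $2$. One cannot compare them by iterating \cite[Theorem 2.7]{EH} in this fan.
\end{example}

\section{The fiber volumes are equal}\label{sec:fibers}

In this section we prove the first half of Theorem~\ref{thm:main}. We begin with the behavior of fibers near the boundary of the base.

Fix a full-dimensional polytope $Q\subset\R^k$. A \textbf{family} is a full-dimensional polytope $P\subset Q\times\R^m$ which projects onto $Q$. We write $P_q\subset\R^m$ for its fiber, $e(q)$ for the dimension of $P_q$, and $\mu_q$ for the uniform probability measure on $P_q$. Each set $Z_j=\{q:e(q)<j\}$, for $1\le j\le m$, is a union of proper faces of $Q$. Given $q_0,q_1\in Q$, put $q_\eps=(1-\eps)q_0+\eps q_1$.

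\begin{lemma}\label{lem:limit}
Let $F$ be the face of $Q$ with $q_0\in\relint F$, and let $e=e(q_0)$. As $\eps\downarrow0$ we have $\mu_{q_\eps}\to\mu_{q_0}$ weakly, and
\[
\eps^{e-m}\vol_m(P_{q_\eps})\to c\,\vol_e(P_{q_0}).
\]
For the given family, $c$ depends only on $F$ and $q_1-q_0$. It is positive if $q_1\in\inter Q$, and it equals $1$ if $e=m$.
\end{lemma}

\begin{proof}
Fix $y_0\in P_{q_0}$, and let $V$ be the direction space of $P_{q_0}$, which depends only on $F$. Consider the facet inequalities of $P$ that are equalities on the face $P\cap\pr^{-1}(F)$. Over $q_\eps$ they cut out a set $y_0+V+\eps K$, where the polytope $K\subset V^\perp$ depends only on $F$ and $q_1-q_0$. The remaining inequalities are strict on $\relint P_{q_0}$. Hence, after we dilate $V^\perp$ by $1/\eps$, the set $P_{q_\eps}-y_0$ lies in $V+K$ and converges to $(P_{q_0}-y_0)+K$. All the claims follow, with $c=\vol_{m-e}(K)$.
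\end{proof}

Let $Y$ be a union of faces of $Q$, possibly empty. Two families $P,P'$ are \textbf{proportional over $Y$} if they have the same function $e$ on all of $Q$, and $\vol_{e(q)}(P_q)/\vol_{e(q)}(P'_q)$ is constant on the relative interior of each face in $Y$. By the case $e=m$ of Lemma~\ref{lem:limit}, this ratio is then locally constant on $Y\setminus Z_m$.

\begin{lemma}\label{lem:proportional}
If $\vol_m(P_q)=\vol_m(P'_q)$ for almost all $q$, then this holds for all $q\in Q$, and $P,P'$ are proportional over $Q$.
\end{lemma}

\begin{proof}
Both volumes are continuous on $\inter Q$, so they agree there. Apply Lemma~\ref{lem:limit} to both families with $q_1\in\inter Q$. The orders of vanishing show that the fibers over $q_0$ have equal dimensions, and the leading coefficients determine the ratio of their volumes. The same small vector $q_1-q_0$ can be used at any two given points of $\relint F$, so this ratio is constant on $\relint F$. It is $1$ if $e=m$.
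\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\nu$ consist of the $k+1$ common components, and let $s=(j,s')\in\Z\times\Z^k$. Since $\nu_i$ has one-dimensional leaves, the number of elements of $S(A,\nu_i)$ that begin with $s$ is the dimension of
\[
\{f\in A_j:\nu(f)\succeq s\}\big/\{f\in A_j:\nu(f)\succ s\},
\]
where $\nu(0)=\infty$. This number does not depend on $i$. Pushing \eqref{eq:equi} forward by $\pr$ gives
\[
\pr_*(\mathrm{Leb}|_{\Delta_2})=\kappa\,\pr_*(\mathrm{Leb}|_{\Delta_1}).
\]
The supports of these measures are the images of the two polytopes. Now apply Lemma~\ref{lem:proportional} to $\mathsf D_+(\Delta_1)$ and $\Delta_2$.
\end{proof}

\section{Functions with vanishing fiber integrals}\label{sec:linear}

Moser's method \cite{Mos} compares two volume forms by writing their difference as a divergence. We need a PL vector field with this property, depending on parameters. We then need to break the resulting functions into pieces that shifts can realize. Identities between discontinuous functions are understood to hold almost everywhere on \emph{every} fiber.

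\subsection{Cells}

Let $Y$ be a compact polyhedron with a triangulation $\cY$, and let $m\ge1$. A \textbf{cell} is a tuple $\Sigma=(\Sigma_i)$ of simplices in $\R^m$, indexed by the vertices of $\cY$, whose direction spaces have direct sum $\R^m$. Its \textbf{type} is $a=(\dim\Sigma_i)_i$, and its \textbf{walls} are the facets of the Minkowski sum $\sum_i\Sigma_i$. Put
\[
\Sigma(q)=\sum_i\lambda_i(q)\Sigma_i,\qquad \chi_\Sigma(q,y)=\frac{1_{\Sigma(q)}(y)}{\vol_m(\sum_i\Sigma_i)},\qquad\lambda^a=\prod_i\lambda_i^{a_i}.
\]
The measure $\chi_\Sigma(q,y)\,dy$ is $\lambda^a(q)$ times the law of $\sum\lambda_i(q)y_i$, where the $y_i\in\Sigma_i$ are independent and uniform. The set $\Sigma(q)$ is cut out by inequalities $\alpha(y)\le t_\alpha(q)$, one for each wall, with $\alpha$ linear and $t_\alpha$ PL. Consequently,
\begin{equation}\label{eq:primitive}
\int_{-\infty}^0\chi_\Sigma(q,y+tv)\,dt\quad\text{and}\quad\int_{-\infty}^\infty\chi_\Sigma(q,y+tv)\,dt\quad\text{are PL if $v$ is parallel to no wall.}
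\end{equation}

Let $\square\subset\R^m$ be a cube containing $0$. Let $\cK$ be a triangulation of $Y\times\square$ which projects simplicially to $\cY$. A simplex $\tau\in\cK$ \emph{lies over} its image $\sigma$. If $\tau_i$ denotes its face over the vertex $i\in\sigma$, then its fiber over $q\in\sigma$ is $\sum\lambda_i(q)\tau_i$. Call $\tau$ \textbf{full} if $\sum\dim\tau_i=m$, and a \textbf{core} if moreover each $\tau_i$ has positive dimension. Every full simplex contains a unique core.

\begin{lemma}\label{lem:cells}
Let $\gamma$ be a core over $\sigma$. For each simplex $\sigma_1\supseteq\sigma$, exactly one simplex of $\cK$ contains $\gamma$ and lies over $\sigma_1$.

Define a cell $\Sigma^\gamma$ as follows. Put $\Sigma^\gamma_i=\gamma_i$ for $i\in\sigma$. If $i\notin\sigma$ and $\sigma\cup\{i\}$ is a simplex, let $\Sigma^\gamma_i$ be the additional vertex of the simplex containing $\gamma$ over $\sigma\cup\{i\}$. Otherwise put $\Sigma^\gamma_i=\{0\}$. If $g$ is linear on the simplices of $\cK$ and $v\in\Q^m$, then $\partial_vg=\sum_\gamma c_\gamma\chi_{\Sigma^\gamma}$ for some constants $c_\gamma$.
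\end{lemma}

\begin{proof}
Take $(q,y)\in\relint\gamma$, and take $q'\in\relint\sigma_1$ close to $q$. Then $(q',y)$ lies in the open star of $\gamma$, which proves existence. A simplex containing $\gamma$ over $\sigma_1$ is obtained by adding one vertex over each $i\in\sigma_1\setminus\sigma$. Its fiber over $q'$ is close to the fiber of $\gamma$ over $q$, so it contains $y$ in its interior. This proves uniqueness.

It follows that over each point the $m$-dimensional sets $\Sigma^\gamma(q)$ tile $\square$. The directions of the $\gamma_i$ span $\R^m$, so the value of $\partial_vg$ on a full simplex depends only on its core.
\end{proof}

\subsection{The divergence equation}

We identify $\R^j$ with the span of the first $j$ coordinate vectors of $\R^m$.

\begin{proposition}\label{prop:div}
Let $K$ be a family with $0\in K_q\subset\R^{e(q)}$ for all $q$, and let $Y$ be a union of faces of $Q$. Let $\rho$ be a vertical directional derivative of a PL function on $Y\times\R^m$. Assume that $\rho$ vanishes outside $K$, and that:
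\begin{enumerate}
\item[(a)] $\int\rho(q,y)\,dy=0$ for all $q\in Y$;
\item[(b)] if $[q_0,q_1]\subset Y$, $e(q_0)<m$, and $e(q_\eps)=m$ for $0<\eps<1$, then $\eps^{e(q_0)-m}\rho(q_\eps,y)\,dy\to0$ weakly as $\eps\downarrow0$.
\end{enumerate}
Then $\rho=\Div_y\xi$ for a PL map $\xi:Y\times\R^m\to\R^m$ which vanishes outside $K$.
\end{proposition}

\begin{proof}
Write $\equiv$ for equality modulo such divergences. Apply Lemma~\ref{lem:cells}, with the part of $K$ over $Y$ a subcomplex, to obtain $\rho=\sum c_\gamma\chi_{\Sigma^\gamma}$. Discard the terms with $c_\gamma=0$. The remaining cells satisfy $\Sigma_i\subset K_i$ for every vertex $i$, and we only use cells with this property. By convexity they satisfy $\Sigma(q)\subset K_q$.

Put $e_i=e(i)$, and call $e_i$ the \emph{level} of the vertices and edges of $\Sigma_i$. For $q$ in a simplex $\sigma$ we have $K_q\subset\R^{\max_{i\in\sigma}e_i}$, because $K$ is a subcomplex. The type of a cell satisfies $\sum_{e_i\le r}a_i\le r$ for every $r$. Let $s=s(a)$ be the largest $r<m$ for which equality holds; equality does hold for $r=0$.

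\emph{Step 1: moving one vertex.} Suppose that the cell $\Sigma'$ arises from $\Sigma$ by moving one vertex by a vector $v$ which is parallel to no wall of $\Sigma$. The two cells agree modulo $v$. Hence $v$ is parallel to no wall of $\Sigma'$, and $\chi_\Sigma$ and $\chi_{\Sigma'}$ have the same pushforward to $\R^m/\R v$. By \eqref{eq:primitive}, the primitive $g$ of $\chi_\Sigma-\chi_{\Sigma'}$ along $v$ is PL and vanishes at both ends of every line. Since $K_q$ is convex, $g$ vanishes outside $K$. Thus $\chi_\Sigma-\chi_{\Sigma'}=\Div(gv)\equiv0$.

\emph{Step 2: if $\Sigma,\Sigma'$ have the same type and $\Sigma_i=\Sigma'_i$ whenever $e_i\le s$, then $\chi_\Sigma\equiv\chi_{\Sigma'}$.} For each vertex of level $e_i>s$, choose a generic new position in $K_i$. Move the vertices of $\Sigma$ to these positions one at a time, in order of decreasing level. We claim that Step 1 applies to each move. The same new positions then serve for $\Sigma'$, and the assertion follows.

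We need finitely many determinants to be nonzero. They are polynomials in the new positions, and $K_i$ is full-dimensional in $\R^{e_i}$. So it suffices to show that each is a nonzero polynomial. For the determinants expressing that the intermediate tuples are cells, take the new positions equal to the old ones.

Now consider a move by $v$ at level $e$, and a wall of the cell before that move. The wall is a sum of faces of the $\Sigma_i$. Its direction has a basis of $m-1$ vectors, namely the edges issuing from one vertex of each of these faces. For $s<r\le m$, at most $r-1$ of these vectors have level $\le r$, by the choice of $s$. Put the already moved vertices of level $e$ back at their old positions, so that the vectors of level $\le e$ are independent. The vector $v$ is arbitrary in $\R^e$, and each vector of level $r>e$ is arbitrary in $\R^r$. Choose first $v$, and then the other vectors in order of increasing level. By the count above, each can be chosen outside the span of its predecessors. So the determinant formed by $v$ and the wall is a nonzero polynomial.

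\emph{Step 3: the coefficients.} Let $\gamma$ be a core of type $a$ over $\sigma$. Split the vertices of $\sigma$ into $\sigma'=\{i:e_i\le s\}$ and its nonempty complement $\sigma''$. Let $\gamma'$ be the face of $\gamma$ over $\sigma'$; it is empty if $s=0$. Put two cores in the same class if they have the same $a$ and the same $\gamma'$.

We check that the cells in a class satisfy the hypothesis of Step 2. If $s=0$, this holds because $K_i=\{0\}$ when $e_i=0$. If $s>0$, we must consider a vertex $i\notin\sigma$ with $e_i\le s$ such that $\sigma\cup\{i\}$ is a simplex. The fibers of $K$ over $\sigma'\cup\{i\}$ lie in $\R^s$, and $\gamma'$ has $s$-dimensional fibers. The uniqueness argument of Lemma~\ref{lem:cells}, applied in $\R^s$, shows that $\gamma'$ determines $\Sigma^\gamma_i$.

It remains to prove that the $c_\gamma$ sum to zero over each class. For $s=0$ this follows from (a), since the monomials $\lambda^a$ of degree $m$ supported on simplices are linearly independent.

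For $s>0$, take $q_0\in\relint\sigma'$ and $q_1\in\relint\sigma''$. Then $e(q_0)=s$ and $e(q_\eps)=m$. A core $\delta$ contributes over $q_\eps$ only if its type $b=(b',b'')$ is supported on $\sigma'\sqcup\sigma''$. Its cell then has mass
\[
(1-\eps)^{|b'|}\,\eps^{m-|b'|}\,\lambda^{b'}(q_0)\lambda^{b''}(q_1),\qquad |b'|\le s.
\]
Therefore (b) gives
\[
\sum_{\delta:\,|b'|=s}c_\delta\,\lambda^{b'}(q_0)\lambda^{b''}(q_1)\,\mathrm{Unif}\big(\Sigma^\delta(q_0)\big)=0,
\]
where $\mathrm{Unif}$ is the uniform probability measure. Each $\Sigma^\delta(q_0)$ here is the $s$-dimensional fiber of a simplex of $\cK$ over $\sigma'$. Distinct simplices have fibers with disjoint interiors in $\R^s$. So the terms belonging to the simplex $\gamma'$ sum to zero. Now vary $q_1$ and take the coefficient of $\prod_{i\in\sigma''}\lambda_i(q_1)^{a_i}$. This leaves exactly the class of $\gamma$.
\end{proof}

\subsection{Third differences}

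Let $W$ be a compact polyhedron, and let $\beta,\omega\ge0$ be PL functions on it. For PL functions $t,a$ on $W$, define functions on $W\times\R$ by
\[
[t](x,y)=(y-t(x))_+,\qquad \nabla_a[t]=[t+a]-[t].
\]
An \textbf{elementary function} is a function $\nabla_a\nabla_b\nabla_c[t]$, where $t,a,b,c\ge0$ are PL, $t+a+b+c\le\beta$, and $a,b$ vanish wherever $\omega$ does.

\begin{lemma}\label{lem:third}
Let $W_0\subset W$ be a compact subpolyhedron, and let $\phi$ be a compactly supported PL function on $W_0\times\R$. Suppose that $G(x,y)=\int_{-\infty}^y\phi(x,y')\,dy'$ vanishes for $y\notin[0,\beta(x)]$, and that $|G|\le L\omega^2$ for a constant $L$. Then $\phi$ is the restriction of a linear combination of elementary functions.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cells} with $m=1$, the function $\partial_y\phi$ is a combination of indicator functions of intervals with PL endpoints. Intersect these intervals with $[0,\beta]$ and integrate. This gives $\phi=\sum_jc_j[t_j]$ with $0\le t_j\le\beta$ on $W_0$.

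Triangulate $(W,W_0)$ so that $\beta$, $\omega$ and the $t_j$ are linear on simplices. Write $t_j=\sum_in_{ji}\lambda_i/N$ with integers $n_{ji}\ge0$, where $i$ runs over the vertices of $W_0$. This formula extends $t_j$ to $W$, and $0\le t_j\le\beta$ still holds. Call $i$ \emph{thick} if $\omega(i)>0$ and \emph{thin} otherwise. Let $t'_j$ be the sum of the thin terms of $t_j$, and put $\nabla_i=\nabla_{\lambda_i/N}$. Expand
\[
[t_j]=\prod_{i\text{ thick}}(1+\nabla_i)^{n_{ji}}\,[t'_j].
\]
Each term $\nabla^\alpha[t'_j]$ with $|\alpha|\ge3$ is a combination of elementary functions. If $|\alpha|=2$, then $\nabla^\alpha[t'_j]-\nabla^\alpha[0]=\nabla^\alpha\nabla_{t'_j}[0]$ is elementary. So modulo elementary functions $\phi$ equals $\phi_1+\phi_2$, where
\[
\phi_1=\sum_jc_j\Big([t'_j]+\sum_{i\text{ thick}}n_{ji}\nabla_i[t'_j]\Big),\qquad\phi_2=\sum_{|\alpha|=2}b_\alpha\nabla^\alpha[0]
\]
for some constants $b_\alpha$.

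We claim that $\phi_1(x,\cdot)=0$ for $x\in W_0$. Let $\sigma$ be the simplex with $x\in\relint\sigma$. Group the indices $j$ according to the value $t'_j(x)$. It suffices to prove that in each group
\begin{equation}\label{eq:groups}
\sum c_j=0,\qquad\sum c_jn_{ji}=0\quad\text{for every thick }i\in\sigma.
\end{equation}
If $\sigma$ has no thin vertex, there is only one group, and \eqref{eq:groups} holds because $\phi=0$ for large $y$.

Otherwise let $x'$ be obtained from $x$ by dropping its thick barycentric coordinates and renormalizing. The groups are then given by the values $t_j(x')$. Also $\omega(x')=0$, so $\phi(x',\cdot)=0$. Fix a compact interval of positive length that avoids all the values $t_j(x')$. Let $J$ be the set of $j$ for which $t_j(x')$ lies to its left. Then $\sum_Jc_j=\sum_Jc_jt_j(x')=0$. For a thick vertex $i\in\sigma$ and small $\eps$, it follows that on this interval $\phi((1-\eps)x'+\eps i,\cdot)$ is the constant $-\eps\sum_Jc_jn_{ji}/N$. Since $G=O(\eps^2)$ there, we get $\sum_Jc_jn_{ji}=0$. Subtracting these identities for consecutive sets $J$ proves \eqref{eq:groups}.

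The function $\phi$ and the elementary functions have integral zero in $y$, while $\int\nabla_a\nabla_b[0]\,dy=ab$. Hence $\sum b_\alpha\lambda^\alpha=0$ on $W_0$. For each $\alpha$, either $b_\alpha=0$, or $\lambda^\alpha$ vanishes on $W_0$ and then so does $\nabla^\alpha[0]$. Thus $\phi_2=0$ over $W_0$ as well.
\end{proof}

\section{Wall-crossing maps in arbitrary codimension}\label{sec:wall}

The second half of Theorem~\ref{thm:main} follows from a statement about polytopes. Throughout this section, all slides and shifts are vertical.

\begin{theorem}\label{thm:families}
Let $P,P'\subset Q\times\R^m$ be families which are proportional over $Y$. Then some composition of slides maps $P$ onto $P'$ and carries $\mu_q$ to $\mu'_q$ for every $q\in Y$. If $Y=Q$ and $\vol_m(P_q)=\vol_m(P'_q)$ for all $q$, then a composition of shifts does so.
\end{theorem}

In view of Lemma~\ref{lem:proportional}, the fiber volume function is therefore a complete invariant of families under compositions of vertical shifts. The first assertion is included to make an induction on $m$ work.

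\subsection{Three operations on subgraphs}

Put $n=m-1$, and write points as $(x,z)$ with $x=(q,y)\in Q\times\R^n$. Given a compact polyhedron $B\subset Q\times\R^n$ and a PL function $\ell\ge0$ on $Q\times\R^n$ which vanishes outside $B$, set
\[
\Gamma(B,\ell)=\{(x,z):x\in B,\ 0\le z\le\ell(x)\}.
\]
The first operation turns a slide of the base, which need not preserve volume, into shifts in one more dimension.

\begin{lemma}\label{lem:lift}
Let $h$ be a slide of $Q\times\R^n$. There is a composition $H$ of three shifts such that $H(x,0)=(h(x),0)$ and $H(\Gamma(B,\ell))=\Gamma(h(B),\tilde\ell)$, where $\{\tilde\ell>0\}=h(\{\ell>0\})$. For $h=\id$ one may take $H$ to be the \textbf{tilt}
\[
\tau_\eta(q,y,z)=(q,y+z\eta,z),
\]
for any $\eta\in\Q^n$ with $|\eta|\Lip(\ell)<1$.
\end{lemma}

\begin{proof}
Write $h(x)=x+g(x)v$. Choose $\eps>0$ so small that $h_\ell(x)=h(x)+\eps\ell(x)v$ is still a slide. Let $H$ be the composition, in this order, of
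\[
z\mapsto z+g(x)/\eps,\qquad x\mapsto x+\eps zv,\qquad z\mapsto z-g(h^{-1}(x))/\eps .
\]
Then $H(x,z)=(x',z')$ satisfies $x'=h(x)+\eps zv=h(x+\eps z'v)$. In particular $z'$ has the same sign as $z$. The point $(x,\ell(x))$ is sent to a point over $h_\ell(x)$. So the graph of $\ell$ is sent to the graph of a PL function $\tilde\ell\ge0$, whose zero set is $h(\{\ell=0\})$. The homeomorphism $H$ maps the region below the first graph to the region below the second, which gives the claim. The case $g=0$ gives the tilts.
\end{proof}

Now fix the function $e$ of a family, and put $Z=Z_m$. For $1\le j\le m$ choose a concave PL function $w_j\ge0$ on $Q$ with zero set $Z_j$. For example, take the minimum of $1$ and of affine functions exposing the faces in $Z_j$. Put
\[
\BB=\{(q,y):0\le y_j\le w_j(q)\text{ for }j\le n\},\qquad\ell_0=\min\big(w_m,\ y_j,\ w_j-y_j:j\le n\big)_+ .
\]
Then $\BB$ is a family with fiber dimension $\min(e,n)$. The function $\ell_0$ is positive exactly when $q\notin Z$ and $y\in\inter\BB_q$. A \textbf{height} is a PL function $\ell\ge0$ with the same zero set as $\ell_0$. Any two heights are bounded by multiples of each other. For a height we abbreviate $\Gamma(\BB,\ell)$ to $\Gamma(\ell)$.

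\begin{lemma}\label{lem:stretch}
Let $\ell$ be a height, and let $c$ be a positive, rational, locally constant function on $Y\setminus Z$. There is a height $\ell'$ with $\ell'=c\ell$ over $Y\setminus Z$. For any such $\ell'$, there is a slide which maps $\Gamma(\ell)$ onto $\Gamma(\ell')$, fixes $\{z=0\}$ pointwise, and multiplies $z$ by $c$ on the part of $\Gamma(\ell)$ over $Y\setminus Z$. It is the identity if $\ell'=\ell$.
\end{lemma}

\begin{proof}
Triangulate $\BB$ so that $\ell$ is linear on simplices and the part over $Y$ is a subcomplex. On a simplex over $Y$, the set $\{\ell>0\}$ is convex, so $c$ is constant on it. We obtain a suitable $\ell'$ by multiplying the values of $\ell$ at the vertices over $Y\setminus Z$ by $c$.

Given any $\ell'$, assume that it too is linear on simplices, and order the vertices $p$. Divide $[0,\ell(x)]$ into consecutive intervals of lengths $\ell(p)\lambda_p(x)$, and divide $[0,\ell'(x)]$ in the same way. Map corresponding intervals affinely, with slope $\ell'(p)/\ell(p)$. Extend by the identity for $z\le0$ and by a translation for $z\ge\ell(x)$.
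\end{proof}

For each $i\le n$ we apply the definition of elementary functions to the variable $y_i$, with
\begin{equation}\label{eq:W}
W=\{(q,(y_j)_{j\ne i}):0\le y_j\le w_j(q)\},\qquad\beta=w_i,\qquad\omega=\min(w_m,\ y_j,\ w_j-y_j:j\ne i).
\end{equation}
The resulting functions vanish wherever $\ell_0$ does, and we extend them by zero to $Q\times\R^n$.

\begin{lemma}\label{lem:reflect}
Suppose that $\ell$ and $\ell+\phi$ are heights, and that $\phi$ is a linear combination of elementary functions in the variables $y_1,\dots,y_n$. Then some composition of shifts maps $\Gamma(\ell)$ onto $\Gamma(\ell+\phi)$ and fixes the points of $\Gamma(\ell)$ over $Z$.
\end{lemma}

\begin{proof}
Consider one elementary function $\delta=\nabla_a\nabla_b\nabla_c[t]$, in the variable $y=y_i$. Put $t'=t+a+b+c$ and
\[
\psi=\nabla_a\nabla_b[t]=\min(y-t,\,a,\,b,\,t+a+b-y)_+,\qquad u=\psi+2\min(y-t,\,t'-y,\,a+b)_+ .
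\]
The mirror image $u^*(y)=u(t+t'-y)$ satisfies $u^*-u=\psi(y-c)-\psi(y)=\delta$. Both $u$ and $u^*$ vanish wherever $\ell_0$ does.

On $[t,t']$ the slope of $u$ is first at least $1$, then $0$, and then at most $-1$. So for $0\le z\le\max_yu$, the set $\{y\in[t,t']:u\ge z\}$ is an interval $[y_-,y_+]$ whose endpoints are PL functions of $z$ and of the point of $W$. The function $g=t+t'-y_--y_+$ vanishes at $z=0$. Extend it by $0$ for $z\le0$, and constantly in $z$ for $z\ge\max_yu$. The shift $y\mapsto y+g(z/\eps)$ fixes $\{z\le0\}$ pointwise and maps $\{0<z\le\eps u\}$ onto $\{0<z\le\eps u^*\}$.

Suppose that $\ell\ge\eps u$. Subtract $\ell-\eps u$ from $z$, apply this shift, and add $\ell-\eps u$ back. These three shifts map $\Gamma(\ell)$ onto $\Gamma(\ell+\eps\delta)$ and fix its points over $Z$. Exchanging $u$ and $u^*$ realizes $-\eps\delta$ in the same way.

Finally write $\phi=\sum c_r\delta_r$. The heights $\ell+s\phi$, for $0\le s\le1$, are bounded below by a common positive multiple of $\ell_0$. For large $N$ we may therefore add the terms $c_r\delta_r/N$ one at a time, in $N$ rounds.
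\end{proof}

\subsection{Construction of the wall-crossing maps}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
We use induction on $m$, the case $m=0$ being trivial. We refer to the situation in the last sentence of the theorem as the \emph{special case}.

\emph{Step 1: reduction to two heights.} Choose coordinates on $\R^m$ so that every facet inequality of $P$ or $P'$ which involves $(y,z)$ involves $z$. Then $P=\{\varphi(x)\le z\le\psi(x)\}$ for PL functions $\varphi,\psi$ on $Q\times\R^n$. The shift $z\mapsto z-\varphi(x)$ maps $P$ onto $\Gamma(B,(\psi-\varphi)_+)$, where $B$ is the projection of $P$. The function $\psi-\varphi$ is positive exactly when $q\notin Z$ and $y\in\inter B_q$. For $q\in Z$, the projection $P_q\to B_q$ is an affine bijection whose Jacobian is constant on the relative interior of each face. The same statements hold for $P'$ and its projection $B'$.

Thus $B$ and $B'$ are proportional over $Y\cap Z$, and $B'$ and $\BB$ are proportional over $\emptyset$. By induction there are compositions of slides $h:B\to B'$ and $h':B'\to\BB$, where $h$ preserves the uniform probability measures over $Y\cap Z$. Lift the factors of $h'h$ and of $h'$ by Lemma~\ref{lem:lift}. This maps $P$ and $P'$, by shifts, to the subgraphs of two heights. Then apply Lemma~\ref{lem:stretch} to the second subgraph, with $c=\vol_m(P_q)/\vol_m(P'_q)$. In the special case we omit this last slide.

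We now have maps $\Psi:P\to\Gamma(\ell)$ and $\Psi':P'\to\Gamma(\ell')$ with the following properties.
\begin{enumerate}
\item[(i)] For $q\in Y\setminus Z$, the fibers of $\Gamma(\ell)$ and $\Gamma(\ell')$ both have volume $\vol_m(P_q)$, and their uniform probability measures are $\Psi_*\mu_q$ and $\Psi'_*\mu'_q$.
\item[(ii)] For $q\in Y\cap Z$ we have $\Psi_*\mu_q=\Psi'_*\mu'_q$.
\end{enumerate}

\emph{Step 2: the divergence equation.} Choose $L$ with $\ell,\ell'\le L\ell_0$. The set $K=\Gamma(L\ell_0)$ is convex, and it is a family as in Proposition~\ref{prop:div}. Over $Y$ consider
\[
\rho=1_{\Gamma(\ell')}-1_{\Gamma(\ell)}=\partial_z\big(\min(z_+,\ell')-\min(z_+,\ell)\big).
\]
Hypothesis (a) follows from (i). Along a segment as in (b), the signed measure with density $\rho$ is
\[
\vol_m(P_{q_\eps})\,\big(\Psi'_*\mu'_{q_\eps}-\Psi_*\mu_{q_\eps}\big).
\]
By Lemma~\ref{lem:limit} the first factor is $O(\eps^{m-e(q_0)})$. By the same lemma, the continuity of $\Psi$ and $\Psi'$, and (ii), the second factor tends weakly to zero. So (b) holds, and $\rho=\Div\xi$ with $\xi$ PL and zero outside $K$.

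By Lemma~\ref{lem:cells}, the vertical derivatives of the components of $\xi$ are combinations of finitely many functions $\chi_\Sigma$. Apply a tilt $\tau_\eta$ to $\Gamma(\ell)$, $\Gamma(\ell')$, $K$, $\xi$ and these cells, with $\eta$ small and generic, and compose $\Psi$ and $\Psi'$ with it. By Lemma~\ref{lem:lift}, the three sets remain subgraphs of heights. Properties (i) and (ii) and the equation $\rho=\Div\xi$ persist. Moreover no wall of the cells is now parallel to the $z$-axis. We keep the same notation.

\emph{Step 3: realization by shifts.} By \eqref{eq:primitive}, the functions $\phi_i=\int\partial_{y_i}\xi_i\,dz$, for $i\le n$, are PL on $Y\times\R^n$. Integrating $\rho=\Div\xi$ in $z$ gives $\ell'-\ell=\sum_i\phi_i$ over $Y$. The field $\xi$ is Lipschitz and vanishes outside $\Gamma(L'\ell_0)$ for some $L'$. Hence
\[
\Big|\int_{-\infty}^{y_i}\phi_i\Big|=\Big|\int\xi_i\,dz\Big|\le L''\ell_0^2
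\]
for a constant $L''$. So Lemma~\ref{lem:third} applies to each $\phi_i$, with the data \eqref{eq:W} and with $W_0$ the part of $W$ over $Y$. We obtain a combination $\phi$ of elementary functions, defined over all of $Q$, which equals $\ell'-\ell$ over $Y$.

Put $\ell_1=\max(\ell,\ell'-\phi)$. Then $\ell_1$ and $\ell_1+\phi$ are heights, and over $Y$ they equal $\ell$ and $\ell'$. Lemma~\ref{lem:stretch} with $c=1$, Lemma~\ref{lem:reflect}, and Lemma~\ref{lem:stretch} again give a composition
\[
\Xi:\ \Gamma(\ell)\to\Gamma(\ell_1)\to\Gamma(\ell_1+\phi)\to\Gamma(\ell').
\]
It preserves volume on the fibers over $Y\setminus Z$ and is the identity on the fibers over $Z$. By (i) and (ii), $\Psi'^{-1}\Xi\Psi$ is the required map. In the special case $\ell_1=\ell$ and $\ell_1+\phi=\ell'$, so only shifts have been used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By part (1) and Lemma~\ref{lem:proportional}, the last assertion of Theorem~\ref{thm:families} applies to $\mathsf D_\pm(\Delta_1)$ and $\Delta_2$. Each shift matters only on a compact set. Its defining function extends from a compact polyhedron in $\R^d/\R v$ to that whole space, so we may take the shifts to be defined on $\R^d$.
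\end{proof}

\section{Wall-crossing through convex polytopes}\label{sec:convex}

A \textbf{convex chain} is a finite sequence of polytopes, each the image of its predecessor under a shift. The polytopes $\mathsf D_+(\Delta_1)$ and $\Delta_2$ have equal volumes by Theorem~\ref{thm:main}(1). So Theorem~\ref{thm:main2} is a consequence of the following.

\begin{theorem}\label{thm:convex}
Any two full-dimensional rational polytopes in $\R^d$ of equal volume are joined by a convex chain.
\end{theorem}

We will turn a polytope into a pyramid and then use induction on $d$. Fix a full-dimensional polytope $B\subset\R^n$, where $n=d-1\ge1$. Let $\cC$ be the set of concave PL functions on $B$ that vanish on $\partial B$. For $u\in\cC$ we now write $\Gamma(u)$ for the polytope $\Gamma(B,u)$. If $|\eta|\Lip(u)<1$, then Lemma~\ref{lem:lift} gives $\tau_\eta\Gamma(u)=\Gamma(\tau_\eta u)$, where $\tau_\eta u\in\cC$ is determined by
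\begin{equation}\label{eq:tilt}
(\tau_\eta u)(y+u(y)\eta)=u(y).
\end{equation}

Let $\sim$ be the equivalence relation on $\cC$ generated by $u+c\sim\tau_\eta u+c$, for all such $u,\eta$ and all $c\in\cC$. It is compatible with sums. It is also compatible with positive rational scalars, since $t\,\tau_\eta u=\tau_{\eta/t}(tu)$. Each generating relation is realized by the convex chain
\[
\Gamma(u+c),\qquad\{-c\le z\le u\},\qquad\{-c\le z\le\tau_\eta u\},\qquad\Gamma(\tau_\eta u+c),
\]
in which the middle shift is $y\mapsto y+z_+\eta$. We show that two elements of $\cC$ with the same integral are equivalent. First we prove this after adding an auxiliary function, and then we remove that function.

In this section the proper faces of $B$ include $\emptyset$, which has dimension $-1$. For a proper face $F$, let $\cA_F$ be the space of affine functions vanishing on $F$. Let $T_F$ be the intersection of the half-spaces defining those facets of $B$ that contain $F$. Every $u\in\cC$ is the minimum of its affine pieces, and these are nonnegative on $B$. Let $u_F:T_F\to\R$ be the minimum of the pieces that lie in $\cA_F$. Thus $T_\emptyset=B$ and $u_\emptyset=u$. For $F\ne\emptyset$, the function $u_F$ agrees with $u$ near $\relint F$, is invariant under translations along $F$, and is homogeneous under dilations centered on $F$. It follows that $u\mapsto u_F$ is additive and that \eqref{eq:tilt} holds for $u_F$ and $(\tau_\eta u)_F$.

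\subsection{Equivalence after adding a summand}

\begin{lemma}\label{lem:stable}
If $u,u'\in\cC$ have equal integrals, then $u+c\sim u'+c$ for some $c\in\cC$.
\end{lemma}

\begin{proof}
Let $E=\cC-\cC$, and let $R\subset E$ be the $\Q$-span of the functions $\tau_\eta v-v$. Suppose that $u-u'\in R$. After absorbing scalars we can write $u-u'=\sum(\tilde v_i-v_i)$ with $\tilde v_i\sim v_i$, and then $c=\sum v_i$ works. Elements of $R$ have integral zero. So it suffices to show that $E/R$ is spanned by one element.

\emph{Step 1: splines.} Let $F$ be a proper face, and put $s=n-\dim F$. Call a tuple $a=(a_0,\dots,a_s)$ of rational interior points of $B$ \emph{good} if two conditions hold. First, $F$ and any $s$ of the points affinely span $\R^n$. Second, if $F\ne\emptyset$, some affine combination $f=\sum\zeta_ia_i$ lies in $\relint F$. These conditions are open. If $F=\emptyset$, let $\zeta$ instead be a nonzero affine dependence of $a$. For $z\in\Q^{s+1}$ with $\sum\zeta_iz_i>0$, the polytope
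\[
K(a,z)=\conv\big(F\times\{0\},\ (a_0,z_0),\dots,(a_s,z_s)\big)
\]
has dimension $n+1$, so it is the join of $F$ and an $s$-simplex. Each of its facets either omits one $(a_i,z_i)$ or replaces $F$ by a facet of $F$. By goodness, each facet lies in the graph of an affine function $\beta$.

Let $M(a)(y)$ be the length of the fiber of $K(a,z)$ over $y$, divided by the volume of $K(a,z)$. This function does not depend on $z$, because the joins for different $z$ are affinely isomorphic over $\R^n$. For $F=\emptyset$ it is a simplex spline \cite{Mic}. We claim that $M(a)\in E$, and that its class modulo $R$ is locally constant in $a$.

Choose $\alpha\in\cA_F$ which is positive on $B\setminus F$. Take $z_i=\alpha(a_i)+\delta_i$, with $\delta$ small and $\sum\zeta_i\delta_i>0$. Every facet function $\beta$ is close to $\alpha$, so it is positive at the vertices of $B$ outside $F$. It either vanishes on $F$, or vanishes on a facet of $F$ and has $\beta(f)=\sum\zeta_iz_i>0$. Hence $\beta\ge0$ on $B$.

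Choose $c\in\cC$ with $K(a,z)\subset\Gamma(c)$. For a set $J$ of lower facets, let $c_J\in\cC$ be the minimum of $c$, all the upper facet functions, and the functions of the facets in $J$. Inclusion-exclusion gives
\[
1_{K(a,z)}=\sum_J(-1)^{|J|}1_{\Gamma(c_J)}\quad\text{almost everywhere}.
\]
Thus $M(a)\in E$. Applying a small tilt to both sides gives $M((a_i+z_i\eta)_i)\equiv M(a)$ modulo $R$. The bound required on $\eta$ is locally uniform in $(a,z)$. The permitted vectors $z$ fill an open set, so they include a basis $z^0,\dots,z^s$ which remains permitted near $a$. Every small displacement of $a$ has the form $a_i\mapsto a_i+\sum_jz^j_i\eta_j$ with the $\eta_j$ small. It is therefore a succession of $s+1$ moves of this kind, which proves the claim.

\emph{Step 2: the boundary.} Extend $u\mapsto u_F$ linearly to $E$. Let $E_r$ consist of those $\phi$ with $\phi_F=0$ for all proper faces of dimension greater than $r$. Then $E_{n-1}=E$, and the elements of $E_{-1}$ vanish near $\partial B$. We show that $E_r\subset E_{r-1}+R$ for $r\ge0$. We use a scaling argument of the kind familiar from scissors congruence (cf.\ \cite{Dup}).

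Let $\phi\in E_r$ and $\dim F=r$. Choose $f\in\relint F$ and an $s$-dimensional affine space $V$ through $f$ complementary to $F$. The support of $\phi_F|_V$ is a cone with apex $f$ contained in $\inter T_F\cup\{f\}$. Triangulate it into simplicial cones on which $\phi_F$ is linear, and choose a generic ray $o$ from $f$ into $V\cap\inter T_F$. Cone off the pieces of the graph of $\phi_F|_V$ from $o\times\{0\}$. This expresses $\phi_F|_V$ as a signed sum of the fiber length functions of simplicial cones in $V\times\R$. Up to a scalar, each summand depends only on the projections of its $s+1$ rays. So it is a multiple of $M(a)_F|_V$, where $a$ consists of generic points near $f$ on the projected rays. Such a tuple is good.

The support of $M(a)$ meets $\partial B$ only in $F$. Treating each $r$-dimensional face in turn, we conclude that these functions $M(a)$ span $E_r$ modulo $E_{r-1}$.

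Now put $a^t_i=f+t(a_i-f)$, with $t\ne1$ close to $1$. The polytope $K(a^t,tz)$ has the same tangent cone along $F$ as $K(a,z)$, and its volume is $t^{s+1}$ times as large. Hence $M(a)-t^{s+1}M(a^t)\in E_{r-1}$. By Step 1, this function is congruent to $(1-t^{s+1})M(a)$ modulo $R$. So $M(a)\in E_{r-1}+R$, as required.

\emph{Step 3: the interior.} We now know that $E=E_{-1}+R$. Coning from a generic interior point shows in the same way that $E_{-1}$ is spanned by the $M(a)$ with $F=\emptyset$. Let $b$ consist of $n+3$ interior points in general position, and let $\zeta\ne0$ be an affine dependence of $b$. We have the standard identity (cf.\ \cite{Mic})
\[
\sum_i\zeta_iM(b\setminus b_i)=0 .
\]
Indeed, for a smooth $\varphi$ the function $t\mapsto\varphi(\sum t_ib_i)$ on the standard simplex has zero derivative along $\zeta$, and the divergence theorem gives the identity.

Every $\zeta'$ near $\zeta$ with $\sum\zeta'_i=0$ is an affine dependence of a tuple near $b$. By Step 1, it follows that $\sum\zeta'_iM(b\setminus b_i)\in R$ for all such rational $\zeta'$. So the $n+3$ functions $M(b\setminus b_i)$ are congruent modulo $R$. Any two good tuples can be joined to a generic third one by replacing one point at a time. Hence all the $M(a)$ with $F=\emptyset$ are congruent.
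\end{proof}

\subsection{Extracting a summand}

\begin{lemma}\label{lem:summand}
Let $u,c\in\cC$ with $u\ne0$. Then $u\sim u'+\eps c$ for some $u'\in\cC$ and some $\eps>0$.
\end{lemma}

\begin{proof}
Fix $u$, and let $\cF$ be the set of $c$ for which the conclusion holds. It contains $u$, and it is closed under sums, positive scalars, tilts and passage to summands. We will show that the creases of elements of $\cF$ can be placed anywhere. In Steps 1--3 we fix a proper face $F$.

\emph{Step 1: transport.} Let $v,c\in\cF$ and $y\in\inter T_F$. Suppose that $v_F$ equals an affine function $\alpha$ near $y$, and that $|\eta|\Lip(v)<1$. Put $g=\id+\alpha\eta$. We claim that there are $c'\in\cF$ and $\eps>0$ with
\begin{equation}\label{eq:transport}
c'_F\circ g=\alpha+\eps c_F\quad\text{near }y.
\end{equation}
Put $\theta=1+\partial_\eta\alpha>0$, and take
\[
c'=\tau_\eta\big(v+\tau_{-\eta/\theta}(\theta\eps c)\big).
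\]
Both tilts are allowed when $\eps$ is small. For $y'$ near $y$, the inner tilt moves the point of the graph over $y'$ to a point over $y'-\eps c_F(y')\eta$. Adding $v_F$ makes its height $\alpha(y')+\eps c_F(y')$. The outer tilt then moves it to a point over $g(y')$. This proves \eqref{eq:transport}.

\emph{Step 2: affine pieces.} For $y\in\inter T_F$, let $\cA(y)\subset\cA_F$ be the span of the affine functions which agree near $y$ with $v_F$ for some $v\in\cF$. We claim that $\cA(y)=\cA_F$.

Call $y$ \emph{regular} if $u_F$ equals an affine function $\alpha$ near $y$. Let $y$ be regular and let $|y'-y|<u_F(y)/\Lip(u)$. We show that $\cA(y)\subset\cA(y')$. Moving $y$ slightly can only enlarge $\cA(y)$, so we may assume that $\eta=(y'-y)/\alpha(y)$ is rational. Step 1 with $v=u$, applied to $c=0$ and to the functions $c$ that define $\cA(y)$, gives $\cA(y)\circ g^{-1}\subset\cA(y')$. Since $\alpha\in\cA(y)$, composition with $g$ preserves $\cA(y)$. The inclusion follows.

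Regular points are dense, and $u_F$ is positive on the connected set $\inter T_F$. So $\cA(y)$ is the same space at all regular points, and this space is contained in every $\cA(y')$. It contains all the pieces of $u_F$. These include equations for all the facets of $B$ through $F$, which span $\cA_F$.

\emph{Step 3: creases.} Write $\Cr(\cdot)$ for the set of interior points at which a function is not locally affine. Consider the pairs $(y,H)$, where $y\in\inter T_F$ and $H$ is a real hyperplane containing $F$ and $y$. They form a connected manifold, which is empty if $F$ is a facet. Call a pair \emph{covered} if $H$ is rational and, for some $c\in\cF$, the set $\Cr(c_F)$ contains a neighborhood of $y$ in $H$. We claim that every pair with $H$ rational is covered. If $F$ is not a facet, then $u_F$ is not affine, so some pair is covered.

Fix any pair $(y_0,H_0)$. By Step 2, there are $v_1,\dots,v_s\in\cF$ such that the $(v_j)_F$ agree near $y_0$ with a basis $\alpha_1,\dots,\alpha_s$ of $\cA_F$. An affine map fixing $F$ pointwise has the form $g=\id+\sum\alpha_j\zeta_j$ for some vectors $\zeta_j$. Suppose that it is rational and close to the identity. Then it is a composition of maps $\id+\alpha_j\eta_j$ with the $\eta_j$ small and rational. This follows inductively from
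\[
g=g'\circ\big(\id+\alpha_s\,(dg')^{-1}\zeta_s\big),\qquad g'=\id+\sum_{j<s}\alpha_j\zeta_j.
\]
By \eqref{eq:transport}, such a map $g$ takes covered pairs near $(y_0,H_0)$ to covered pairs.

Let $(y,H)$ and $(y',H')$ both be sufficiently close to $(y_0,H_0)$, with the first pair covered and $H'$ rational. The real affine group fixing $F$ pointwise acts transitively on pairs. So some real $g$ near the identity takes the first pair to the second. The condition $g(H)\subset H'$ is a system of rational linear equations. We can therefore perturb $g$ to a rational map such that $g(H)=H'$ and $(g^{-1}y',H)$ is still covered. Thus $(y',H')$ is covered. The pairs with $H$ rational are dense, so connectedness proves the claim.

\emph{Step 4: conclusion.} Let $c\in\cC$. We construct $c_1\in\cF$ with $\Cr(c)\subset\Cr(c_1)$. By concavity, the crease set of a sum is the union of the crease sets. Start from $c_1=u$, and treat the proper faces in order of decreasing dimension.

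Suppose that the closure of $\Cr(c)\setminus\Cr(c_1)$ misses the relative interiors of all proper faces strictly containing $F$. Let $N$ be the closure of $\Cr(c_F)\setminus\Cr((c_1)_F)$, with $\aff F$ removed. Then $N\subset\inter T_F$, and $N$ lies in finitely many rational hyperplanes containing $F$. It is compact if $F=\emptyset$. Otherwise it is compact modulo translations along $F$ and dilations centered on $F$. By Step 3, there is a finite sum $c_2\in\cF$ with $N\subset\Cr((c_2)_F)$. Replace $c_1$ by $c_1+c_2$. The closure of $\Cr(c)\setminus\Cr(c_1)$ now misses $\relint F$, and after the last step, $F=\emptyset$, it is empty.

Thus $c$ is affine on each domain of linearity of $c_1$. Concavity can be tested across the walls between these domains, where $c_1$ bends strictly. So $c_1-\eps c\in\cC$ for small $\eps>0$, and therefore $c\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
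Let $u,u'\in\cC$ have the same positive integral, and take $c$ from Lemma~\ref{lem:stable}. Iterating $u+c\sim u'+c$ gives $Nu+c\sim Nu'+c$, and hence $u+c/N\sim u'+c/N$ for every positive integer $N$. For large $N$, Lemma~\ref{lem:summand} gives $u\sim v+c/N$ with $v\in\cC$. Then
\[
2u\sim u+c/N+v\sim u'+c/N+v\sim u'+u .
\]
By symmetry $2u'\sim u+u'$, and so $u\sim u'$.

We now argue by induction on $d$. For $d=1$ a translation suffices. For $d\ge2$, let $P$ be a full-dimensional polytope, and choose the $z$-axis parallel to none of its facets. One shift maps $P$ to $\Gamma(u)$, where $B$ is the projection of $P$ and $u\in\cC$. There is a $u'\in\cC$ with the same integral such that $\Gamma(u')$ is a pyramid over $B$. Since $u\sim u'$, a convex chain joins $P$ to this pyramid.

By induction, a convex chain joins $B$ to a simplex. Let $o$ be the apex of the pyramid. A shift $y\mapsto y+g(y)v$ in that chain extends to the pyramid over its source: we move the point $(1-t)(y,0)+to$ by $(1-t)g(y)v$. This displacement is PL and constant along $v$, so it defines a shift. Hence a convex chain joins $P$ to a simplex. Finally, two rational simplices of equal volume differ by an element of $\mathrm{SL}_d(\Q)\ltimes\Q^d$. This group is generated by elementary matrices and translations, which are affine shifts.
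\end{proof}

\section{Example: a quartic scroll}\label{sec:example}

Our shifts are rational. When both value semigroups consist of all the lattice points in their cones, one might hope for a wall-crossing map that preserves lattice points. This fails already for adjacent cones.

Let $A\subset\C[s,t,y]$, graded by the degree in $s$, be generated by
\[
s,\quad st,\quad st^2,\quad st^2y,\quad st^3y,\quad st^4y,\quad st^2(y-1),
\]
and let $I$ be the ideal of relations among these seven elements. Then $\mathrm{Proj}(A)$ is $\mathbb P^1\times\mathbb P^1$, embedded as a quartic scroll. The generators span the same multiplicative group as $s,t,y,y-1$. So $\mathcal T(I)$ is the product of a plane and a tropical line, whose three rays correspond to $y=0,1,\infty$. Let $C_1$ and $C_2$ be the adjacent cones for $y=0$ and $y=1$. We use the common rows $(1,\dots,1)$ and $(0,1,2,2,3,4,2)$. The last rows of $M_1$ and $M_2$ are $(0,0,0,1,1,1,0)$ and $(0,0,0,0,0,0,1)$, the orders of vanishing at $y=0$ and $y=1$. After deleting the first row, the columns of $M_i$ are exactly the lattice points of
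\[
\Delta_1=\conv\{(0,0),(2,0),(4,1),(2,1)\},\qquad\Delta_2=\conv\{(0,0),(4,0),(2,1)\}.
\]

\begin{proposition}
The cones $C_1,C_2$ are prime, both toric degenerations are projectively normal, and $\iota(\nu_{M_1})=\iota(\nu_{M_2})=1$. However, no homeomorphism $\Delta_1\to\Delta_2$ which commutes with $\pr$ takes lattice points to lattice points.
\end{proposition}

\begin{proof}
The lattice points of a lattice polygon generate all the lattice points of the cone over it. Both polygons have Ehrhart polynomial $2j^2+3j+1$. This is also the Hilbert function of $A$, which is the semigroup algebra of $\Delta_1$. The ideal $\init_{M_i}(I)$ is contained in the prime ideal of relations among the lowest-order terms of the generators, at $y=0$ or $y=1$ respectively. The two ideals have the same Hilbert function, so they coincide. This proves the first sentence.

A homeomorphism commuting with $\pr$ is either increasing on all the fibers over $(0,4)$ or decreasing on all of them. Over $q=1$ both fibers are $[0,\frac12]$, so a map preserving lattice points must be increasing. Over $q=3$ the fibers are $[\frac12,1]$ and $[0,\frac12]$, so it must be decreasing. This is a contradiction.
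\end{proof}

\begin{thebibliography}{ACGK}

\bibitem[ACGK]{ACGK} M. Akhtar, T. Coates, S. Galkin and A. Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA 8 (2012), 094.

\bibitem[Bou]{Bou} S. Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki, Ast\'erisque 361 (2014).

\bibitem[Dup]{Dup} J. L. Dupont, \emph{Scissors Congruences, Group Homology and Characteristic Classes}, World Scientific, 2001.

\bibitem[EH]{EH} L. Escobar and M. Harada, \emph{Wall-crossing for Newton-Okounkov bodies and the tropical Grassmannian}, with an appendix by N. Ilten, arXiv:1912.04809.

\bibitem[EHM]{EHM} L. Escobar, M. Harada and C. Manon, \emph{Geometric families of degenerations from mutations of polytopes}, arXiv:2408.01785.

\bibitem[FH]{FH} N. Fujita and A. Higashitani, \emph{Newton-Okounkov bodies of flag varieties and combinatorial mutations}, arXiv:2003.10837.

\bibitem[FO]{FO} N. Fujita and H. Oya, \emph{Newton-Okounkov polytopes of Schubert varieties arising from cluster structures}, arXiv:2002.09912.

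\bibitem[HP]{HP} A. Henriques and I. Pak, \emph{Volume-preserving PL-maps between polyhedra}, preprint, 2004.

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

\bibitem[KM]{KM} K. Kaveh and C. Manon, \emph{Khovanskii bases, higher rank valuations, and tropical geometry}, SIAM J. Appl. Algebra Geom. 3 (2019), 292--336.

\bibitem[Kup]{Kup} G. Kuperberg, \emph{A volume-preserving counterexample to the Seifert conjecture}, Comment. Math. Helv. 71 (1996), 70--97; arXiv:math/9504230.

\bibitem[LTT]{LTT} F. Liu, J. Tang and S. Tao, \emph{Ehrhart-equivalent lattice polytopes are $\mathrm{GL}_d(\mathbb Z)$-equidecomposable}, arXiv:2612.05174.

\bibitem[Mic]{Mic} C. A. Micchelli, \emph{A constructive approach to Kergin interpolation in $\mathbb R^k$: multivariate B-splines and Lagrange interpolation}, Rocky Mountain J. Math. 10 (1980), 485--497.

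\bibitem[Mos]{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem[Oko]{Oko} A. Okounkov, \emph{Brunn-Minkowski inequality for multiplicities}, Invent. Math. 125 (1996), 405--411.

\bibitem[RS]{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem[RW]{RW} K. Rietsch and L. Williams, \emph{Newton-Okounkov bodies, cluster duality, and mirror symmetry for Grassmannians}, Duke Math. J. 168 (2019), 3437--3527.

\end{thebibliography}

\end{document}
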